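\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Kol}{d_{\rm Kol}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Lah}[4]{{\rm Lah}[#1,\,#2]_{#3,\,#4}}
\newcommand{\Poi}[1]{{\rm Poi}[#1]}
\newcommand{\Bern}[1]{{\rm Bern}[#1]}
\newcommand{\Bin}[2]{{\rm Bin}[#1;\,#2]}
\newcommand{\stirling}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\stirlingsec}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
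\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Optimal normal approximation and all limit laws for the $(r,s)$-Lah distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iksanov, Kabluchko, Marynych and Wachtel proved central limit theorems for the $(r,s)$-Lah distribution in four regimes of $n$ and $k$, with $r$ and $s$ fixed. We replace these by a two-sided Berry--Esseen inequality valid for all values of the four parameters. We also obtain uniform local Edgeworth expansions of every order, find the asymptotically best Berry--Esseen constant of the family, and list all of its limit laws. The proofs rest on sharp elementary bounds for the variance and on the fact that the zeros of the generating polynomial lie in the left half-plane. For $r=s=0$, the latter was conjectured by Kabluchko and Marynych.
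\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{\texorpdfstring{$r$-Stirling numbers and the $(r,s)$-Lah distribution}{r-Stirling numbers and the (r,s)-Lah distribution}}
Products of Stirling numbers of the two kinds describe the sizes of subtrees spanned by random nodes of a recursive tree~\cite{HHM} and the expected face numbers of convex and positive hulls of random walks~\cite{KM,KS,KVZ}. Iksanov, Kabluchko, Marynych and Wachtel~\cite{IKMW} placed the resulting distributions in a single family. To describe it, write $x^{n\uparrow}=x(x+1)\cdots(x+n-1)$ and $\Delta p(y)=p(y+1)-p(y)$. The $r$-Stirling numbers are given by
\begin{equation}\label{eq:stirling}
(x+r)^{n\uparrow}=\sum_{j=0}^n\stirling{n}{j}_r x^j,
\qquad
\stirlingsec{j}{k}_s=\frac{1}{k!}\,\Delta^k y^j\Big|_{y=s}.
\end{equation}

\begin{definition}[\cite{IKMW}]
A quadruple $(n,k,r,s)$ is \emph{admissible} if $n\in\N$, $k\in\{0,\dots,n\}$, $r,s\geq 0$ and $k+r+s>0$. For such parameters, $X$ has the \emph{$(r,s)$-Lah distribution} $\Lah{n}{k}{r}{s}$ if
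$$
\E[t^X]=\frac{P(t)}{P(1)},\qquad\text{where}\quad P(t):=\sum_{j=k}^n\stirling{n}{j}_r\stirlingsec{j}{k}_s t^j.
$$
\end{definition}

For $k=0$ we have $P(t)=(st+r)^{n\uparrow}$. Thus, with independent summands,
\begin{equation}\label{eq:k=0}
\sum_{j=0}^{n-1}\Bern{s/(r+s+j)}\sim\Lah{n}{0}{r}{s}.
\end{equation}
In general $P$ has nonreal zeros, and no representation by independent indicators exists.

\subsection{Known limit theorems and the present results}
For $r=s=0$, Kabluchko and Marynych~\cite{KM} proved limit theorems when $k$ is fixed and when $k$ is proportional to $n$. Kabluchko and Steigenberger~\cite{KS} treated fixed $k$ and $r=s$, and pointed out that in this regime a rate of convergence and an Edgeworth expansion follow from mod-Poisson convergence. The most general results known to us are Theorems~7.1--7.4 of~\cite{IKMW}. They give asymptotic normality, without a rate, for fixed $r$ and $s$ in four regimes: $k$ is constant; $k\to\infty$ and $k/n\to0$; $k/n\to\alpha\in(0,1)$; and $k/n\to1$ with $n-k\to\infty$. This settled a conjecture from~\cite{HHM} on the case $(r,s)=(1,0)$. An unpublished proof for that case by Hwang is also reported in~\cite{IKMW}.

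Here no regime is assumed, and $r$ and $s$ may vary freely with $n$ and $k$. The relevant quantity turns out to be
\begin{equation}\label{eq:V}
V:=(k+s)\sum_{j=k}^{n-1}\frac{r+j}{(r+s+j)^2}.
\end{equation}
Let $\sigma^2$ be the variance of $X$, and let $\Kol$ be the Kolmogorov distance between the standardized $X$ and the standard normal law. We prove that, whenever $V>0$,
$$
\frac V4\leq\sigma^2\leq V
\qquad\text{and}\qquad
\frac{1}{2\sqrt{1+12V}}\leq\Kol\leq\frac{2.24}{\sqrt V}.
$$
Hence asymptotic normality holds if, and only if, $V\to\infty$. We then show that
$$
\liminf_{\sigma\to\infty}\sigma\Kol=\frac{1}{2\sqrt{2\pi}},
\qquad
\limsup_{\sigma\to\infty}\sigma\Kol=\frac{3+\gamma_*}{6\sqrt{2\pi}}\approx0.285,
$$
where the limits are taken over all admissible quadruples and
\begin{equation}\label{eq:gamma_star}
\gamma_*:=1+\max_{\lambda>0}\frac{\lambda(\lambda\coth(\lambda/2)-2)}{\eee^\lambda-1-\lambda}\approx1.285.
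\end{equation}

Section~\ref{sec:polynomial} locates the zeros of $P$ and bounds the characteristic function of $X$. Section~\ref{sec:variance} deals with the first two moments. Section~\ref{sec:limits} contains the Berry--Esseen inequality, the Edgeworth expansions, the optimal constants, and the limit laws which arise when $V$ stays bounded.

\subsection{Notation}
Throughout, $(n,k,r,s)$ is admissible, $m:=n-k$ and $X\sim\Lah{n}{k}{r}{s}$. For $\theta>0$, the tilted variable $X_\theta$ is defined by $\E[t^{X_\theta}]=P(\theta t)/P(\theta)$. Its mean and variance are $\mu_\theta$ and $\sigma_\theta^2$, and $\gamma_\theta:=\E[(X_\theta-\mu_\theta)^3]/\sigma_\theta^2$ if $\sigma_\theta>0$. The index $\theta=1$ is omitted. Note that $\sigma>0$ implies $m\geq1$, $k+s>0$ and $\sigma_\theta>0$ for all $\theta$. With $\varphi$ and $\Phi$ the standard normal density and distribution function,
$$
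\Kol:=\sup_{x\in\R}\big|\P[X\leq\mu+\sigma x]-\Phi(x)\big|.
$$
As in~\cite{IKMW}, $\Bern{p}$, $\Bin{m}{p}$ and $\Poi{\lambda}$ stand for Bernoulli, binomial and Poisson laws or variables, and $a\simeq b$ means $a/b\to1$. We write ${\rm Poi}_+[\lambda]$ for $\Poi{\lambda}$ conditioned to be positive. The \emph{association inequality} is Chebyshev's inequality stating that two nondecreasing functions of one random variable have nonnegative covariance.

\section{Generating polynomial of the \texorpdfstring{$(r,s)$}{(r,s)}-Lah distribution}\label{sec:polynomial}

Put $f(x):=(x+r)^{n\uparrow}$. The two formulas in~\eqref{eq:stirling} combine to give
\begin{equation}\label{eq:P_difference}
P(t)=\frac1{k!}\,\Delta^k f(ty)\Big|_{y=s},
\end{equation}
where $\Delta$ acts on the variable $y$. This identity underlies the whole section. It also yields a limit which will be needed later.

\begin{example}\label{ex:S}
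Fix $\lambda>0$ and $k,s$ with $k+s>0$. Let $r\to\infty$ and $n=\lfloor(\eee^\lambda-1)r\rfloor$. Then $f(x)/f(0)\to\eee^{\lambda x}$ locally uniformly on $\C$. By~\eqref{eq:P_difference}, $k!P(t)/f(0)$ converges locally uniformly to
$$
(\eee^{\lambda t}-1)^k\eee^{s\lambda t}=k!\sum_{j\geq k}\stirlingsec{j}{k}_s\frac{(\lambda t)^j}{j!}.
$$
Thus $X$ converges, with all moments, to a variable $S_{k,s,\lambda}$ whose probabilities are proportional to $\stirlingsec{j}{k}_s\lambda^j/j!$. It is the sum of $\Poi{s\lambda}$ and $k$ copies of ${\rm Poi}_+[\lambda]$, all independent.
\end{example}

\subsection{Location of the zeros}
On numerical evidence, Kabluchko and Marynych~\cite[Section~3]{KM} conjectured that for $r=s=0$ all zeros of $P$ have nonpositive real parts. The following theorem confirms this for all parameters.

\begin{theorem}[Zeros]\label{thm:zeros}
Let $k+s>0$. Every zero $t\neq0$ of $P$ satisfies
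$$
r\Re(-1/t)\leq s+k/2\leq(n+r-1)\Re(-1/t).
$$
In particular, $\Re t<0$, and $|t+R|\leq R$ with $R=(n+r-1)/(k+2s)$.
\end{theorem}

We use a classical property of finite differences. For versions of it see~\cite{deBruijn}, \cite[Lemma~9.13]{PS} and~\cite{KTV}.

\begin{lemma}\label{lem:strip}
If all zeros of a nonconstant complex polynomial $p$ lie in the strip $A\leq\Re y\leq B$, then all zeros of $\Delta p$ lie in the strip $A-1/2\leq\Re y\leq B-1/2$.
\end{lemma}
\begin{proof}
For each zero $\zeta$ of $p$ we have $|y+1-\zeta|^2-|y-\zeta|^2=2\Re(y-\zeta)+1$. Taking the product over the zeros gives $|p(y+1)|>|p(y)|$ if $\Re y>B-1/2$, and $|p(y+1)|<|p(y)|$ if $\Re y<A-1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Put $w=-1/t$. The polynomial $y\mapsto f(ty)$ has degree $n$ and zeros $rw,(r+1)w,\dots,(r+n-1)w$. By~\eqref{eq:P_difference}, its $k$-th difference vanishes at $s$. Applying Lemma~\ref{lem:strip} $k$ times, we find that $s+k/2$ lies between $r\Re w$ and $(r+n-1)\Re w$. Since $s+k/2>0$, this forces $\Re w>0$ and gives the two inequalities. The remaining claims follow from $\Re w=-\Re t/|t|^2$.
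\end{proof}

\begin{remark}\label{rem:sector}
The left half-plane cannot be replaced by a smaller sector. For $k=2$ and $r=s=0$ we have $2P(t)=(2t)^{n\uparrow}-2t^{n\uparrow}$. With $t=z/\log n$, the ratio $P(t)/((n-1)!\,t)$ converges locally uniformly to $\eee^{2z}-\eee^z$. By Hurwitz's theorem, $P$ has a zero of the form $(2\pi\ii+o(1))/\log n$.
\end{remark}

The next step is Harper's method~\cite{Harper}, in the half-plane form given by Lebowitz, Pittel, Ruelle and Speer~\cite[Section~3]{LPRS}.

\begin{corollary}\label{cor:sum}
Let $\sigma>0$ and $\theta>0$. Then $X_\theta-k$ is distributed as a sum of independent variables $\zeta_i$ with values in $\{0,\dots,d_i\}$, where $d_i\in\{1,2\}$ and $\sum_i d_i=m$. Consequently,
\begin{equation}\label{eq:easy}
|\gamma_\theta|\leq2\qquad\text{and}\qquad\sigma^2\leq2\min(\mu-k,\,n-\mu).
\end{equation}
\end{corollary}
\begin{proof}
The real polynomial $t^{-k}P(\theta t)/P(\theta)$ has degree $m$ and no zeros with positive real part. Hence it is a product of linear and quadratic polynomials with nonnegative coefficients, each equal to $1$ at $t=1$. These are the generating functions of the $\zeta_i$. Now~\eqref{eq:easy} follows from $|\zeta_i-\E\zeta_i|\leq2$ and $\Var\zeta_i\leq2\min(\E\zeta_i,\,d_i-\E\zeta_i)$.
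\end{proof}

\subsection{An integral representation and the characteristic function}
Zeros close to the imaginary axis produce summands $\zeta_i$ which are almost concentrated on $\{0,2\}$. By Remark~\ref{rem:sector} such zeros do occur, so local limit theorems need a further argument.

Let $U_1,\dots,U_k$ be independent and uniform on $[0,1]$, and put $Y:=s+U_1+\dots+U_k$. Then $\Delta^kp(s)=\E[p^{(k)}(Y)]$ for every polynomial $p$. By Rolle's theorem, $f^{(k)}$ is a positive multiple of
\begin{equation}\label{eq:g}
g(x)=\prod_{i=1}^m(x+a_i),\qquad\text{where}\quad r+i-1\leq a_i\leq r+i-1+k.
\end{equation}
Therefore~\eqref{eq:P_difference} gives
\begin{equation}\label{eq:mixture}
\E[t^{X_\theta-k}]=\frac{\E[g(t\theta Y)]}{\E[g(\theta Y)]}.
\end{equation}

\begin{proposition}\label{prop:charfun}
If $\sigma>0$, $\theta>0$ and $u\in[-\pi,\pi]$, then
$\big|\E[\eee^{\ii uX_\theta}]\big|\leq\exp(-\sigma_\theta^2u^2/110)$.
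\end{proposition}
\begin{proof}
For $y>0$, the law with generating function $t\mapsto g(ty)/g(y)$ has mean and variance
$$
\mathfrak m(y)=\frac{yg'(y)}{g(y)}=\sum_{i=1}^m\frac{y}{y+a_i},
\qquad
v(y)=y\,\mathfrak m'(y)=\sum_{i=1}^m\frac{a_iy}{(y+a_i)^2}.
$$
Observe that $v\leq\mathfrak m$, that $v(y)/y$ is nonincreasing, and that $yv(y)$ is nondecreasing. Put $y_*=\theta(k+s)$, so that $0<\theta Y\leq y_*$ almost surely and $\E[\theta Y]\geq y_*/2$.

We first compare $v(y_*)$ with $\sigma_\theta^2$. By~\eqref{eq:mixture}, the density of $X_\theta-k$ with respect to the above law is proportional to $j\mapsto\E[(\theta Y/y)^j]$. This function is nonincreasing for $y=y_*$. It is nondecreasing for $y=y_*/2$, because $\E[Y^{j+1}]\geq\E[Y]\,\E[Y^j]$. The association inequality yields $\mathfrak m(y_*/2)\leq\mu_\theta-k\leq\mathfrak m(y_*)$. Using this for both $\theta$ and $2\theta$, we get
$$
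\mu_{2\theta}-\mu_\theta\leq\int_{y_*/2}^{2y_*}\frac{v(y)}{y}\,\dd y
\leq\int_{y_*/2}^{y_*}\frac{y_*v(y_*)}{y^2}\,\dd y+\int_{y_*}^{2y_*}\frac{v(y_*)}{y_*}\,\dd y=2v(y_*).
$$
On the other hand, the derivatives of $\mu_\theta$ and $\log\sigma_\theta^2$ with respect to $\log\theta$ are $\sigma_\theta^2$ and $\gamma_\theta\geq-2$. Hence $\mu_{2\theta}-\mu_\theta\geq\sigma_\theta^2\int_1^2x^{-3}\,\dd x=3\sigma_\theta^2/8$, and so
\begin{equation}\label{eq:v_star}
v(y_*)\geq3\sigma_\theta^2/16.
\end{equation}

Now put $\tau=\sin^2(u/2)$ and $\beta=v(y_*)/y_*$. Since $|y\eee^{\ii u}+a|^2=(y+a)^2-4\tau ay$,
$$
|g(y\eee^{\ii u})|\leq g(y)\eee^{-2\tau v(y)}\leq g(y)\eee^{-\tau\beta y},\qquad0<y\leq y_*.
$$
Thus $|\E[\eee^{\ii uX_\theta}]|\leq H(\tau)/H(0)$, where $H(x):=\E[g(\theta Y)\eee^{-x\beta\theta Y}]$. For $x\in[0,1]$, the function $y\mapsto g(y)\eee^{-x\beta y}$ is nondecreasing on $(0,y_*]$, since $g'(y)/g(y)\geq v(y)/y\geq\beta$ there. By the association inequality,
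$$
-H'(x)\geq\beta\,\E[\theta Y]\,H(x)\geq v(y_*)H(x)/2.
$$
Hence $H(\tau)/H(0)\leq\exp(-\tau v(y_*)/2)$. It remains to use~\eqref{eq:v_star}, $\tau\geq u^2/\pi^2$ and $32\pi^2/3<110$.
\end{proof}

\section{Expectation and variance}\label{sec:variance}

\subsection{Exact formulas}
The following formulas make the normalization in our limit theorems explicit. Their counterparts for $r=s$ are in~\cite{KS}, and the possibility of extending them is noted in~\cite{IKMW}.

\begin{proposition}
Put $c=k+r+s$, $h_\ell=\sum_{i=0}^{\ell-1}(c+i)^{-1}$ and $\tilde h_\ell=h_\ell^2-\sum_{i=0}^{\ell-1}(c+i)^{-2}$. Then
\begin{align*}
\mu&=k\,\frac{c+m}{m+1}\,h_{m+1}+sh_m,\\
\E[X(X-1)]&=k(k-1)\frac{(c+m)(c+m+1)}{(m+1)(m+2)}\,\tilde h_{m+2}+k(2s+1)\frac{c+m}{m+1}\,\tilde h_{m+1}+s^2\tilde h_m.
\end{align*}
\end{proposition}
\begin{proof}
By~\eqref{eq:P_difference}, $k!P(t)/n!$ is the coefficient of $x^n$ in $((1-x)^{-t}-1)^k(1-x)^{-st-r}$. With $L=-\log(1-x)$, this function and its first two derivatives in $t$, at $t=1$, are $(1-x)^{-c}$ times
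$$
x^k,\qquad L\,(kx^{k-1}+sx^k),\qquad L^2\big(k(k-1)x^{k-2}+k(2s+1)x^{k-1}+s^2x^k\big).
$$
The coefficient of $x^\ell$ in $L^i(1-x)^{-c}$ is the $i$-th derivative of $c^{\ell\uparrow}/\ell!$ in $c$. For $i=1$ and $i=2$ it equals $h_\ell c^{\ell\uparrow}/\ell!$ and $\tilde h_\ell c^{\ell\uparrow}/\ell!$, respectively. The claim follows.
\end{proof}

\subsection{Sharp bounds for the variance}
Because of cancellations, the size of $\sigma^2$ is hard to read off from these formulas. We determine it by a martingale argument.

\begin{theorem}[Variance]\label{thm:variance}
For every admissible quadruple, $V/4\leq\sigma^2\leq V$.
\end{theorem}

\begin{example}
Both bounds are attained. If $k=0$, then $\sigma^2=V$ by~\eqref{eq:k=0}. If $r=s=0$ and $k=n-1$, then $V=1$ and $X-k\sim\Bern{1/2}$.
\end{example}

Consider a P\'olya urn with colors $0,1,\dots,k$, whose weights at time $k$ are $r+s,1,\dots,1$. Between times $j$ and $j+1$, where $k\leq j<n$, a color is drawn with probability proportional to its weight, and that weight grows by $1$. The total weight at time $j$ is $T_j:=r+s+j$. With the draw we generate an indicator $\xi_j$. Given the past and the drawn color, whose weight before the draw is $b$, we let $\xi_j\sim\Bern{s/b}$ for color $0$ and $\xi_j\sim\Bern{1/(b+1)}$ for any other color. Propositions~5.8 and~6.16 of~\cite{IKMW} together state that
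$$
k+\xi_k+\dots+\xi_{n-1}\sim\Lah{n}{k}{r}{s}.
$$
We take $X$ to be this sum. Let $\F_j$ be the history up to time $j$, and let $b_i(j)$ be the weight of color $i\geq1$ at time $j$. Then
\begin{equation}\label{eq:drift}
\E[\xi_j\,|\,\F_j]=\frac1{T_j}\Big(s+\sum_{i=1}^k\frac{b_i(j)}{b_i(j)+1}\Big),
\qquad
\E\Big[\frac1{b_i(j)}-\frac1{b_i(j+1)}\,\Big|\,\F_j\Big]=\frac{1}{T_j(b_i(j)+1)}.
\end{equation}
The weight of one color, or of a group of colors, is a Markov chain which moves from $b$ to $b+1$ with probability $b/T_j$. For integers $1\leq b\leq j$, let $u_j(b)$ be the expected reciprocal of this chain at time $n$ when it starts from $b$ at time $j$. Put $\delta_j(b):=u_{j+1}(b)-u_{j+1}(b+1)$.

\begin{lemma}\label{lem:delta}
For $k\leq j<n$ and $1\leq b\leq j$,
$$
\frac{u_{j+1}(b+1)}{b}\leq\delta_j(b)\leq\frac1{b(b+1)}.
$$
\end{lemma}
\begin{proof}
Start an urn at time $j+1$ with $b+1$ colors of weight $1$ and one further color of weight $T_{j+1}-b-1$. Let $B'(\ell)\leq B(\ell)$ be the total weights at time $\ell$ of the first $b$ and the first $b+1$ colors. By symmetry, $\E[B'(n)\,|\,B(n)]=bB(n)/(b+1)$. Jensen's inequality gives $u_{j+1}(b)\geq(1+1/b)u_{j+1}(b+1)$, which is the lower bound. As in~\eqref{eq:drift},
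$$
\frac1b-u_{j+1}(b)=\sum_{\ell=j+1}^{n-1}\E\Big[\frac{1}{T_\ell(B'(\ell)+1)}\Big]
\geq\sum_{\ell=j+1}^{n-1}\E\Big[\frac{1}{T_\ell(B(\ell)+1)}\Big]=\frac1{b+1}-u_{j+1}(b+1),
$$
which is the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
We may assume that $k\geq1$. By~\eqref{eq:drift}, the variable $\xi_j+\sum_i(1/b_i(j)-1/b_i(j+1))$ has the nonrandom conditional mean $(k+s)/T_j$. Therefore
$$
\E[X\,|\,\F_j]=k+\sum_{\ell=k}^{j-1}\xi_\ell+\sum_{\ell=j}^{n-1}\frac{k+s}{T_\ell}+\sum_{i=1}^k\Big(u_j(b_i(j))-\frac1{b_i(j)}\Big).
$$
Fix $j$ and write $b_i=b_i(j)$. Up to an $\F_j$-measurable term, $\E[X\,|\,\F_{j+1}]$ equals
$$
\eta_j:=\begin{cases}\xi_j,&\text{if color $0$ is drawn},\\
\xi_j+\frac1{b_i(b_i+1)}-\delta_j(b_i),&\text{if color $i\geq1$ is drawn}.\end{cases}
$$
Hence $\sigma^2=\sum_{j=k}^{n-1}\E[\Var[\eta_j\,|\,\F_j]]$. Put $e_i:=1-b_i\delta_j(b_i)$, which lies in $[1/2,1]$ by Lemma~\ref{lem:delta}. Given $\F_j$ and that color $i\geq1$ is drawn, $\eta_j$ has mean $e_i/b_i$ and variance $b_i/(b_i+1)^2$. So, with
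$$
A:=\sum_{i=1}^ke_i,\qquad W:=\sum_{i=1}^k\Big(\frac{b_i^2}{(b_i+1)^2}+\frac{e_i^2}{b_i}\Big),\qquad R:=r+j=T_j-s,
$$
we obtain
\begin{equation}\label{eq:cond_var}
T_j^2\Var[\eta_j\,|\,\F_j]=T_j(s+W)-(s+A)^2=s(R+W-2A)+(RW-A^2).
\end{equation}

\vspace{2mm}\noindent\emph{Lower bound.}
Note that $\sum_ib_i\leq R$. We have
$$
R+W-2A=R-\sum_{i=1}^kb_i+\sum_{i=1}^k\Big(\frac{b_i^2}{(b_i+1)^2}+\frac{(b_i-e_i)^2}{b_i}\Big)\geq\frac R4.
$$
Indeed, the $i$-th bracket is at least $b_i/4$: use its first term if $b_i=1$ and its second term if $b_i\geq2$. By the Cauchy--Schwarz inequality, $A^2\leq R\sum_ie_i^2/b_i$, whence $RW-A^2\geq kR/4$. Thus~\eqref{eq:cond_var} is at least $(k+s)R/4$. Dividing by $T_j^2$ and summing over $j$ gives $\sigma^2\geq V/4$.

\vspace{2mm}\noindent\emph{Upper bound.}
Since $2A\geq k$, formula~\eqref{eq:cond_var} gives
$$
T_j^2\Var[\eta_j\,|\,\F_j]-(k+s)R=T_j(W-k)+s(k-2A)-A^2\leq T_j(W-k).
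$$
Put $\psi(b):=(b-1)/b^2$. From $e_i^2\leq e_i$ we get
$$
W-k\leq\sum_{i=1}^k\Big(b_i\big(\psi(b_i+1)-\psi(b_i)\big)-\delta_j(b_i)\Big).
$$
Here $b_i(\psi(b_i+1)-\psi(b_i))/T_j$ is the conditional mean of $\psi(b_i(j+1))-\psi(b_i(j))$, and $\psi(1)=0$. Summing over $j$ and using the symmetry of the colors $1,\dots,k$, we arrive at
$$
\sigma^2-V\leq k\,\E[\psi(b_1(n))]-k\sum_{j=k}^{n-1}\frac{\E[\delta_j(b_1(j))]}{T_j}.
$$
Finally,
$$
\E[\psi(b_1(n))]=\sum_{j=k}^{n-1}\E\Big[\frac1{b_1(n)}\Big(\frac1{b_1(j)}-\frac1{b_1(j+1)}\Big)\Big]
=\sum_{j=k}^{n-1}\frac1{T_j}\,\E\Big[\frac{u_{j+1}(b_1(j)+1)}{b_1(j)+1}\Big].
$$
The lower bound in Lemma~\ref{lem:delta} now shows that $\sigma^2\leq V$.
\end{proof}

\section{Limit theorems for the \texorpdfstring{$(r,s)$}{(r,s)}-Lah distribution}\label{sec:limits}

In Sections~\ref{subsec:clt}--\ref{subsec:constant}, the constants implied by $O(\cdot)$ are absolute.

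\subsection{The central limit theorem and its rate}\label{subsec:clt}

\begin{theorem}[Berry--Esseen inequality for all parameters]\label{thm:BE}
For every admissible quadruple with $V>0$,
$$
\frac1{2\sqrt{1+12V}}\leq\Kol\leq\frac{1.12}{\sigma}\leq\frac{2.24}{\sqrt V}.
$$
Along a sequence of admissible quadruples, $X$ can be centered and scaled so as to converge to the standard normal law if, and only if, $V\to\infty$.
\end{theorem}
\begin{proof}
The Berry--Esseen inequality for independent summands holds with the constant $0.56$, see~\cite{Shevtsova}. By Corollary~\ref{cor:sum},
$$
\Kol\leq0.56\,\sigma^{-3}\sum_i\E|\zeta_i-\E\zeta_i|^3\leq1.12/\sigma,
$$
and $\sigma\geq\sqrt V/2$ by Theorem~\ref{thm:variance}.

The lower bound uses a standard concentration estimate. Let $p=\max_j\P[X=j]$, and let $U$ be uniform on $[0,1]$ and independent of $X$. The density of $X+U$ is bounded by $p$, so its variance $\sigma^2+1/12$ is at least $1/(12p^2)$. Hence $p\geq(1+12V)^{-1/2}$. A distribution function with a jump of size $p$ is at uniform distance at least $p/2$ from every continuous one. This applies to any centering and scaling of $X$, which proves the last claim as well.
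\end{proof}

Suppose that $r$ and $s$ are fixed and $k+s>0$. Then $V\to\infty$ exactly when $n-k\to\infty$. Indeed, $V$ is a sum of $n-k$ terms, each at most $1$. It diverges like a harmonic series if $k$ is bounded, and any fixed number of its initial terms tend to $1$ if $k\to\infty$. Thus Theorem~\ref{thm:BE} covers the four regimes of~\cite{IKMW}.

\begin{example}[Convex hulls of random walks]
Let $f_{k-1}$ be the number of $(k-1)$-faces of the convex hull of an $n$-step random walk in $\R^d$ with i.i.d.\ absolutely continuous increments, the origin included. Let $1\leq k\leq d\leq n$ and $X\sim\Lah{n+1}{k}{0}{0}$. By~\cite{KM,KVZ}, $\E[f_{k-1}]/\binom{n+1}{k}=2\P[X\in\{d,d-2,\dots\}]$. The law of $X$ is unimodal~\cite{KS}, so this differs from $\P[X\leq d]$ by at most $\max_j\P[X=j]\leq2\Kol$. Hence
$$
\bigg|\frac{\E[f_{k-1}]}{\binom{n+1}{k}}-\Phi\Big(\frac{d-\mu}{\sigma}\Big)\bigg|\leq7\Big(k\sum_{j=k}^n\frac1j\Big)^{-1/2}
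$$
for all such $k$, $d$ and $n$.
\end{example}

\subsection{Edgeworth expansions}
Let $\kappa_i$ be the $i$-th cumulant of $X_\theta$. Define polynomials $Q_\ell$ by
\begin{equation}\label{eq:Q}
\exp\Big(\sum_{i\geq3}\frac{\kappa_i}{\sigma_\theta^2}\,\frac{z^i}{i!}\,\varepsilon^{i-2}\Big)=\sum_{\ell\geq0}Q_\ell(z)\varepsilon^\ell.
\end{equation}
Let $q_\ell(x)$ be obtained from $Q_\ell(z)$ by replacing each power $z^i$ with the Hermite polynomial $(-1)^i\varphi^{(i)}(x)/\varphi(x)$. Thus $q_0=1$ and $q_1(x)=\gamma_\theta(x^3-3x)/6$.

\begin{theorem}[Uniform local expansion]\label{thm:edgeworth}
For every integer $J\geq0$ there is a constant $C_J$, depending only on $J$, such that for all admissible quadruples with $V>0$, all $\theta>0$ and all $j\in\Z$,
$$
\Big|\sigma_\theta\P[X_\theta=j]-\varphi(x_j)\sum_{\ell=0}^J\frac{q_\ell(x_j)}{\sigma_\theta^\ell}\Big|\leq\frac{C_J}{\sigma_\theta^{J+1}},
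\qquad x_j:=\frac{j-\mu_\theta}{\sigma_\theta}.
$$
The degree and the coefficients of $q_\ell$ are bounded in terms of $\ell$ alone.
\end{theorem}
\begin{proof}
Given Corollary~\ref{cor:sum} and Proposition~\ref{prop:charfun}, the classical Fourier argument~\cite[Chapter~VII]{Petrov} applies. We spell it out to exhibit the uniformity.

For complex $|z|\leq1/4$, the bound $|\zeta_i-\E\zeta_i|\leq2$ gives $|\E[\eee^{z(\zeta_i-\E\zeta_i)}]-1|\leq|z|^2\Var\zeta_i\leq1/16$. So $K(z):=\log\E[\eee^{z(X_\theta-\mu_\theta)}]$ is analytic on this disc, and $|K(z)|\leq2\sigma_\theta^2|z|^2$. Write $K(z)=\sigma_\theta^2(z^2/2+z^3L(z))$. By the maximum principle, $|L|\leq10$ on the disc. Cauchy's estimates bound $\kappa_i/\sigma_\theta^2$ in terms of $i$, which proves the last claim.

Fix $u\in\R$ and put $\rho=(1+|u|)^{-3}/4$. For $z=\ii u$, the left-hand side of~\eqref{eq:Q} is $G(\varepsilon):=\exp(\varepsilon z^3L(\varepsilon z))$. This function is analytic and bounded by $\eee^3$ for $|\varepsilon|\leq\rho$, so $|Q_\ell(\ii u)|\leq\eee^3\rho^{-\ell}$. Let $\phi(u)=\E[\eee^{\ii u(X_\theta-\mu_\theta)/\sigma_\theta}]$ for $|u|\leq\pi\sigma_\theta$ and $\phi(u)=0$ otherwise. We claim that, with $C_J'$ depending only on $J$,
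\begin{equation}\label{eq:fourier}
\Big|\phi(u)-\eee^{-u^2/2}\sum_{\ell=0}^J\frac{Q_\ell(\ii u)}{\sigma_\theta^\ell}\Big|\leq\frac{C_J'\,\eee^{-u^2/110}}{(\rho\sigma_\theta)^{J+1}}.
\end{equation}
If $\rho\sigma_\theta\geq2$, then $\phi(u)=\eee^{-u^2/2}G(1/\sigma_\theta)$, and we bound the tail of~\eqref{eq:Q} by a geometric series. If $\rho\sigma_\theta<2$, we bound each term separately, using Proposition~\ref{prop:charfun} and $(\rho\sigma_\theta)^{-\ell}\leq2^{J+1}(\rho\sigma_\theta)^{-J-1}$ for $0\leq\ell\leq J$. This proves~\eqref{eq:fourier}. Its right-hand side integrates over $\R$ to a multiple of $\sigma_\theta^{-J-1}$. Since $\sigma_\theta\P[X_\theta=j]=(2\pi)^{-1}\int_\R\eee^{-\ii ux_j}\phi(u)\,\dd u$, Fourier inversion gives the theorem.
\end{proof}

Taking $J=1$ and noting that $q_1(0)=0$, we obtain a formula for large deviations.

\begin{corollary}
If $V>0$, $j\in\Z$ and $\theta>0$ is such that $\mu_\theta=j$, then
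$$
\P[X=j]=\frac{\theta^{-j}\,\E[\theta^X]}{\sqrt{2\pi}\,\sigma_\theta}\big(1+O(\sigma_\theta^{-2})\big).
$$
\end{corollary}

\subsection{The asymptotically best constants}\label{subsec:constant}

\begin{theorem}[Exact rate of convergence]\label{thm:constant}
For all admissible quadruples with $V>0$,
\begin{equation}\label{eq:exact_rate}
\sigma\Kol=\frac{3+|\gamma|}{6\sqrt{2\pi}}+O(1/\sigma)
\end{equation}
and
\begin{equation}\label{eq:gamma_range}
-1-O(1/\sigma)\leq\gamma\leq\gamma_*+O(1/\sigma),
\end{equation}
with $\gamma_*$ defined in~\eqref{eq:gamma_star}. Consequently,
$$
\frac1{2\sqrt{2\pi}}-O(1/\sigma)\leq\sigma\Kol\leq\frac{3+\gamma_*}{6\sqrt{2\pi}}+O(1/\sigma).
$$
Each of the two constants is the limit of $\sigma\Kol$ along some sequence with $\sigma\to\infty$.
\end{theorem}

Formula~\eqref{eq:exact_rate} is the analogue of Esseen's formula~\cite{Esseen} for i.i.d.\ lattice summands. Sums of independent indicators always have $|\gamma|\leq1$, so the excess $\gamma_*-1$ is an effect of the nonreal zeros of $P$. To prove~\eqref{eq:gamma_range}, we express the probabilities of $X$ through those of three simpler laws and compare the four Edgeworth expansions. For a variable $Z$, let $\sigma_Z^2$ be its variance and $\gamma_Z$ the ratio of its third cumulant to its variance.

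\begin{lemma}\label{lem:aux}
Let $\sigma\geq5$. There are $y,\lambda>0$ such that $N\sim\Lah{n}{0}{r}{y}$ and the variable $S=S_{k,s,\lambda}$ of Example~\ref{ex:S} both have mean $\mu$. Moreover,
$$
\sigma_N^2,\ \sigma_S^2\in[\sigma^2/16,\,\mu],\qquad|\gamma_N|\leq1,\qquad1\leq\gamma_S\leq\gamma_*.
$$
\end{lemma}
\begin{proof}
By~\eqref{eq:easy}, both $\mu-k$ and $n-\mu$ are at least $\sigma^2/2>1$.

By~\eqref{eq:k=0}, $N$ is a sum of independent indicators with means $p_i=y/(y+r+i)$, $0\leq i<n$. As $y$ varies, $\E[N]$ takes every value in $(1,n)$, so $y$ exists. Clearly $\sigma_N^2\leq\mu$ and $|\gamma_N|\leq1$. If $2y\geq r+n$, then all $p_i\geq1/3$, and $\sigma_N^2\geq(n-\mu)/3\geq\sigma^2/6$. Suppose that $2y<r+n$, and let $I$ be the number of $i$ with $r+i<y$. The other indices have $p_i\leq1/2$, so $\sigma_N^2\geq(\mu-I)/2$. If $I>0$, then $r<y$, $I\leq y+1$, and at least $y-1$ indices satisfy $y\leq r+i<2y$. Each of them contributes at least $2/9$ to $\sigma_N^2$. Thus $I\leq2+9\sigma_N^2/2$ in any case. We get $\sigma^2/2\leq\mu\leq2+13\sigma_N^2/2$, whence $\sigma_N^2\geq\sigma^2/16$.

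The mean of ${\rm Poi}_+[\lambda]$ is $M(\lambda)=\lambda/(1-\eee^{-\lambda})$. Higher cumulants are obtained by applying $\lambda\,\dd/\dd\lambda$, so
\begin{equation}\label{eq:S_cumulants}
\E[S]=s\lambda+kM(\lambda),\qquad\sigma_S^2=s\lambda+k\lambda M'(\lambda),\qquad\gamma_S=1+\frac{k\lambda M''(\lambda)}{s+kM'(\lambda)}.
\end{equation}
The mean takes every value in $(k,\infty)$, so $\lambda$ exists. Direct differentiation gives $M'>0$ and
$$
\frac{\lambda M''(\lambda)}{M'(\lambda)}=\frac{\lambda(\lambda\coth(\lambda/2)-2)}{\eee^\lambda-1-\lambda}>0.
$$
This ratio vanishes at $0$ and at $\infty$, and its maximum is $\gamma_*-1$. Hence $1\leq\gamma_S\leq\gamma_*$. As $M$ is convex with $M(0+)=1$ and $M'(\infty)=1$, we have $M(\lambda)-1\leq\lambda M'(\lambda)\leq\lambda\leq M(\lambda)$. Therefore $\mu-k\leq\sigma_S^2\leq\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
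Since $|\gamma|\leq2$, we may assume that $\sigma$ exceeds a large absolute constant.

\vspace{2mm}\noindent\emph{Proof of~\eqref{eq:exact_rate}.}
Put $F=\varphi\cdot(1+q_1/\sigma)$. Then $\sum_{j\in\Z}|\P[X=j]-F(x_j)/\sigma|=O(\sigma^{-2})$. For the terms with $|j-\mu|\leq\sigma^2$ this follows from Theorem~\ref{thm:edgeworth} with $J=2$. For the other terms it follows from $\P[|X-\mu|>\sigma^2]\leq\sigma^{-2}$ and the decay of $\varphi$. By the trapezoidal rule,
$$
\frac1\sigma\sum_{i<j}F(x_i)+\frac{F(x_j)}{2\sigma}=\int_{-\infty}^{x_j}F(x)\,\dd x+O(\sigma^{-2}).
$$
Consequently, $\P[X\leq j]$ and $\P[X<j]$ are equal to
$$
\Phi(x_j)+\frac{\varphi(x_j)}{\sigma}\Big(\pm\frac12+\frac\gamma6(1-x_j^2)\Big)+O(\sigma^{-2}),
$$
with the upper and the lower sign, respectively. It follows that
$$
\sigma\Kol=\sup_{j\in\Z}\varphi(x_j)\Big(\frac12+\frac{|\gamma|}6|1-x_j^2|\Big)+O(1/\sigma).
$$
Both $\varphi(x)$ and $\varphi(x)|1-x^2|$ are maximal at $x=0$, and $|x_j|\leq1/\sigma$ for some $j$. This proves~\eqref{eq:exact_rate}.

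\vspace{2mm}\noindent\emph{Proof of~\eqref{eq:gamma_range}.}
Take $N$ and $S$ from Lemma~\ref{lem:aux}, and let $\Pi\sim\Poi{\mu}$. Theorem~\ref{thm:edgeworth} with $J=1$ applies to $X$ and $N$. By Example~\ref{ex:S} and passage to the limit, it also applies to $S$ and to $\Pi=S_{0,1,\mu}$, with the same constant. For $Z\in\{X,N,S,\Pi\}$ put $\alpha_Z=\sigma^2/\sigma_Z^2\leq16$. For $x_j=(j-\mu)/\sigma\in[-1,1]$, the probability $\P[Z=j]$ is then positive and
$$
\log\P[Z=j]=\ell_Z(x_j)-\frac{\alpha_Z}2x_j^2+\frac{\gamma_Z\alpha_Z^2}{6\sigma}x_j^3+O(\sigma^{-2}),
$$
where $\ell_Z$ is an affine function. The probabilities of $X$, $\Pi$, $N$ and $S$ are proportional to
$$
\stirling nj_r\stirlingsec jk_s,\qquad\frac{\mu^j}{j!},\qquad\stirling nj_ry^j,\qquad\stirlingsec jk_s\frac{\lambda^j}{j!}.
$$
Hence $\log\P[X=j]+\log\P[\Pi=j]-\log\P[N=j]-\log\P[S=j]$ is affine in $j$. So there is a polynomial of degree at most three, with quadratic and cubic coefficients
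$$
-\frac12(1+\alpha_\Pi-\alpha_N-\alpha_S)\qquad\text{and}\qquad\frac1{6\sigma}(\gamma+\alpha_\Pi^2-\gamma_N\alpha_N^2-\gamma_S\alpha_S^2),
$$
whose values at all $x_j\in[-1,1]$ are $O(\sigma^{-2})$. Interpolation at four such points with mutual distances at least $1/3$ shows that its coefficients are $O(\sigma^{-2})$. Thus
$$
\alpha_N+\alpha_S-\alpha_\Pi=1+O(\sigma^{-2}),\qquad
\gamma=\Gamma+O(1/\sigma),\quad\text{where }\Gamma:=\gamma_N\alpha_N^2+\gamma_S\alpha_S^2-\alpha_\Pi^2.
$$
Lemma~\ref{lem:aux} gives $\alpha_\Pi\leq\min(\alpha_N,\alpha_S)$ together with the bounds on $\gamma_N$ and $\gamma_S$. Therefore
$$
\Gamma\geq-\alpha_N^2\geq-(\alpha_N+\alpha_S-\alpha_\Pi)^2
$$
and
$$
\Gamma\leq(\alpha_N-\alpha_\Pi)(\alpha_N-\alpha_\Pi+2\alpha_S)+\gamma_*\alpha_S^2\leq\gamma_*(\alpha_N+\alpha_S-\alpha_\Pi)^2.
$$
This proves~\eqref{eq:gamma_range}.

\vspace{2mm}\noindent\emph{Optimality.}
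For $k=0$, fixed $n$ and $r=s\to\infty$, formula~\eqref{eq:k=0} gives $\sigma^2\to n/4$ and $\gamma\to0$. Next, take $s=0$ and $k\geq1$ in Example~\ref{ex:S}, with $\lambda$ a maximizer in~\eqref{eq:gamma_star}. By~\eqref{eq:S_cumulants}, $\sigma^2\to k\lambda M'(\lambda)$ and $\gamma\to\gamma_*$. Diagonal sequences, with $n\to\infty$ in the first case and $k\to\infty$ in the second, attain the two constants by~\eqref{eq:exact_rate}.
\end{proof}

\subsection{All limit laws}
It remains to describe what happens when $V$ does not diverge.

\begin{theorem}[Classification of limit laws]\label{thm:all}
A nondegenerate law is a weak limit of centered and positively scaled $(r,s)$-Lah variables, along some sequence of admissible quadruples, if and only if it is one of the following, up to an increasing affine map:
\begin{itemize}
\item[(a)] the standard normal law;
\item[(b)] $\Lah nkrs$;
\item[(c)] $\Bin mp$;
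\item[(d)] $-\Poi\nu$;
\item[(e)] $\Poi\nu+\Bern p$;
\item[(f)] the sum of $\Poi\nu$ and $k\geq1$ copies of ${\rm Poi}_+[\lambda]$.
\end{itemize}
Here $\nu\geq0$, $\lambda>0$, $p\in[0,1]$, and all summands are independent.
\end{theorem}
\begin{proof}
All these laws occur. For (a) use Theorem~\ref{thm:BE}, for (b) a constant sequence, and for (f) Example~\ref{ex:S} with $s=\nu/\lambda$. The others arise from~\eqref{eq:k=0}. For (c), take $n=m$ and $r,s\to\infty$ with $s/(r+s)\to p$. For (d), take $r=0$, $s=n^2/(2\nu)$ and $n\to\infty$. For (e), let $r,s\to0$ with $s/(r+s)\to p$ and $s\log n\to\nu$.

For the converse we may pass to subsequences, and we do so without comment. In particular, bounded quantities are assumed to converge. By Theorem~\ref{thm:BE} and the convergence of types theorem, we may suppose that $V$ is positive and bounded. It then suffices to show that an integer shift of $X$ converges to one of (b)--(f). If that limit is degenerate, then $X$ takes a single value with probability tending to one, and no normalization has a nondegenerate limit.

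\vspace{2mm}\noindent\emph{Case 1: $m$ is constant.}
If $k+r+s\to\infty$, then by~\eqref{eq:drift} each $\E[\xi_j\,|\,\F_j]$ tends uniformly to $p=\lim(s+k/2)/(k+r+s)$. So $X-k$ converges to $\Bin mp$. Otherwise $k$ and $n$ are constant and $r,s$ converge. If the limiting quadruple is admissible, we obtain (b). If not, then $k=0$ and $r,s\to0$, and~\eqref{eq:k=0} gives a Bernoulli limit.

\vspace{2mm}
From now on let $m\to\infty$, and put $T=r+s+n-1$. By~\eqref{eq:V},
$$
V\geq\frac{m(k+s)(r+n-1)}{2T^2}.
$$
One of the numbers $k+s$ and $r+n-1$ is at least $T/2$. Hence $m(r+n-1)=O(T)$ or $m(k+s)=O(T)$. Since $T=r+m+(k+s)-1$, the second alternative implies $k+s=O(1+r/m)$.

\vspace{2mm}\noindent\emph{Case 2: $m(r+n-1)=O(T)$.}
Then $T\simeq s$, $k=o(s)$ and $\max_ia_i=O(s/m)$, see~\eqref{eq:g}. Let $\nu=\lim\sum_ia_i/s$. For fixed $t\geq1$, uniformly in $y\in[s,s+k]$,
$$
(ty)^{-m}g(ty)=\prod_{i=1}^m\Big(1+\frac{a_i}{ty}\Big)\to\eee^{\nu/t}.
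$$
By~\eqref{eq:mixture}, $\E[t^{X-n}]\to\eee^{\nu(1/t-1)}$. This is (d).

\vspace{2mm}\noindent\emph{Case 3: $k+s=O(1+r/m)$ and $r$ is bounded.}
Now $k,r,s$ are bounded and $n\to\infty$, so $V/(k+s)\to\infty$. Thus $k=0$ eventually and $s\to0$. In~\eqref{eq:k=0}, the summands with $j\geq1$ have means at most $s$, and these means add up to at most $V/(1-s)$. Their sum therefore has a Poisson limit. Adding the summand with $j=0$ gives (e).

\vspace{2mm}\noindent\emph{Case 4: $k+s=O(1+r/m)$ and $r\to\infty$.}
Then $k+s=o(r)$. Put $\Lambda=\sum_i1/a_i$. Comparing~\eqref{eq:g} with~\eqref{eq:V}, we see that $(k+s)\Lambda\simeq V$ is bounded. Hence
$$
g(ty)/g(0)=\eee^{t\Lambda y}+o(1)
$$
uniformly in $t\in[0,1]$ and $y\in[0,k+s]$. The variables $\Lambda Y$ are uniformly bounded and have variance $k\Lambda^2/12$. If this variance tends to $0$, then $\Lambda Y$ tends to a constant $\nu$, and $X-k$ converges to $\Poi\nu$ by~\eqref{eq:mixture}. This is (e) with $p=0$. Otherwise, as $(k+s)\Lambda$ is bounded, $k\geq1$ is constant, $\Lambda\to\lambda\in(0,\infty)$ and $s\Lambda\to\nu$. Then~\eqref{eq:mixture} gives
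$$
\E[t^X]\to\eee^{\nu(t-1)}\Big(\frac{\eee^{\lambda t}-1}{\eee^\lambda-1}\Big)^k,\qquad t\in[0,1],
$$
which is (f).
\end{proof}

\end{document}
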